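\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
\newcommand\HH{\mathbb{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\dd{\mathrm{d}}
\newcommand\T{{\rm T}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Conjecture}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Spectrahedra with smooth algebraic boundary]{The size of descriptions of spectrahedra with smooth algebraic boundary}
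\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a spectrahedron in $\R^n$, $n\geq 3$, whose algebraic boundary is a smooth projective hypersurface of degree $d$. We show that every linear matrix inequality describing it has size at least $(\lfloor n/2\rfloor+1)(d-1)+1$. For $n=3$ and $n=4$ the resulting bounds $2d-1$ and $3d-2$ are attained in every degree. We also show that an arbitrary square matrix of linear forms whose determinant has such a hypersurface as a reduced component has size at least $\lfloor n/2\rfloor(d-1)+1$. This is optimal for all $n$ and $d$. Finally, for every spectrahedron in $\R^3$ whose algebraic boundary is a smooth cubic surface, the smallest size is exactly five.
\end{abstract}

\maketitle

\section{Introduction}

Real symmetric matrices $A_0,\ldots,A_n\in\Sym_r(\R)$ determine the convex set
\[C=\{p\in\R^n:\ A_0+p_1A_1+\ldots+p_nA_n\succeq 0\}.\]
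Such a set is called a \textit{spectrahedron}, and the matrices form a \textit{description} of $C$ of size $r$. The size governs the cost of optimizing over $C$. If $C$ has nonempty interior, then $r$ is at least the degree of the \textit{algebraic boundary} of $C$, the smallest complex variety containing $\partial C$. Symmetric determinants in many variables have singular zero sets, so one expects a smooth boundary to force larger matrices.

\begin{Question}\label{q:main}
Suppose that the algebraic boundary of a spectrahedron $C\subseteq\R^n$ with nonempty interior has degree $d\geq2$, and that its closure in complex projective space is smooth. How small can a description of $C$ be?
\end{Question}

For $n=2$ the answer is $d$, by Helton and Vinnikov \cite{HV}. Kummer \cite{Kum} studied two further cases. For the unit ball he proved $r\geq n/2$, and $r\geq n$ if $n-1$ is a power of two. Li and Shu \cite{LS} have since shown that $r\geq n$ for every $n$, which is sharp. For smooth cubic surfaces Kummer proved $r\geq5$. Size six suffices by Buckley and Ko\v{s}ir \cite{BK}, and whether five does was left open in \cite[Ex.~3.3]{Kum}.

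Question \ref{q:main} concerns a large class of sets, since the hyperbolicity cone of every smooth hyperbolic form is a spectrahedron \cite{KN}. Counting arguments show that some hyperbolicity cones have no small description \cite{RRSW}, but we want bounds valid for each smooth hypersurface. The closest such results come from complexity theory. Sheshadri \cite{She1,She2} applies B\'ezout's theorem to the equations of the kernel of the matrix, see also Kumar and Volk \cite{KV}. For a symmetric determinantal representation of $x_0^d+\ldots+x_n^d$ this gives $d(d-1)^{n-1}\leq 2^{n-1}\binom rn$. Hence $r\geq n(d-1)/(2\mathrm{e})$, and for $n=3$ the inequality gives about $1.14\,d$. Without symmetry the bound in \cite{She1} is $n(d-1)/(4\mathrm{e})$. These bounds also hold for limits of determinants, which we do not consider.

In Section \ref{sec:surf} we prove $r\geq 2d-1$ for smooth surfaces. We prove it in a stronger form that counts only the distinct factors of the determinant. In Section \ref{sec:hyp} we show for all $n\geq3$ that
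\[r\geq\left(\left\lfloor\frac n2\right\rfloor+1\right)(d-1)+1,\]
and we construct compact spectrahedra attaining this for $n=3,4$ and every $d$. For matrices that need not be symmetric we obtain the optimal bound $\lfloor n/2\rfloor(d-1)+1$ in all dimensions and degrees. The proof writes the matrix, as a quadratic form on a cover of the hypersurface, locally as a sum of $r-1$ squares. From this we produce a nonzero cohomology class whose degree can be estimated.

In Section \ref{sec:cub} we show that size five suffices for all smooth cubic surfaces. Altogether, for $n\leq4$ the smallest size occurring in Question \ref{q:main} is $(n-1)(d-1)+1$. For $n\geq5$ and $d\geq3$ we do not determine it. We show that for every $n\geq5$ this formula fails as a lower bound if the symmetric matrices are allowed to be nowhere definite.

\section{Surfaces}\label{sec:surf}

The following notation is used in this section and the next. Let $n\geq2$ and $R=\C[x_0,\ldots,x_n]$. Let $F\in R$ be a form of degree $d\geq2$ which is \textit{smooth}: its partial derivatives $F_0,\ldots,F_n$ vanish simultaneously only at the origin. Then $F$ is irreducible and no $F_i$ is zero.

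A \textit{pencil} of size $r$ is a matrix $M=x_0A_0+\ldots+x_nA_n$ with $A_i\in\Mat_r(\C)$. It \textit{represents} $F$ if $\det M=F\cdot G$ with $G$ not divisible by $F$. It is \textit{definite} if it is real symmetric and positive definite at some real point. We call $F$ a \textit{boundary form} of a spectrahedron $C\subseteq\R^n$ if $C$ has nonempty interior and $F(1,x_1,\ldots,x_n)=0$ is an irreducible component of its algebraic boundary.

The next theorem is sharp for surfaces, by Proposition \ref{prop:sharp} below.

\begin{Thm}\label{thm:surf}
Let $n\geq3$ and let $M$ be a symmetric pencil of size $r$ that represents $F$, with $\det M=F\cdot G$. Then $\deg G\geq d-1$, that is, $r\geq2d-1$. If $M$ is definite, then already the product of the distinct irreducible factors of $G$ has degree at least $d-1$.
\end{Thm}

In particular, for a definite pencil $G$ can be a power of a linear form only if $d=2$. For $d=3$ this special case is \cite[Thm.~3.1]{Kum}, and for general $d$ it is the statement of \cite[Conj.~3.9]{Kum}.

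\begin{Cor}\label{cor:surf}
If a spectrahedron in $\R^3$ has a smooth boundary form of degree $d$, then each of its descriptions has size at least $2d-1$.
\end{Cor}

The corollary follows from the theorem and the next lemma, whose argument is that of \cite[Lemma 2.2]{Kum}.

\begin{Lemma}\label{lem:reduce}
Let $F$ be a boundary form of a spectrahedron $C$ described by real symmetric (or complex Hermitian) matrices of size $r$. Then a real symmetric (or Hermitian) pencil of size at most $r$ represents $F$.
\end{Lemma}

\begin{proof}
After splitting off the common kernel of the matrices, the pencil $M$ is positive definite at $e=(1,p)$ for every interior point $p$ of $C$. Its determinant vanishes on $\partial C$, so it is divisible by $F$. Replace $M$ by a smallest principal submatrix whose determinant is divisible by $F$.

Suppose that $F^2$ divides $\det M$. For every real zero $x$ of $F$, the polynomial $\det(M(x)+tM(e))$ then has a multiple root at $t=0$. As $M(e)\succ0$, the kernel of $M(x)$ has dimension at least two. The real zeros of $F$ are Zariski dense in its zero set. So $F$ divides the principal minors of the next smaller size, contradicting minimality.
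\end{proof}

Let $\bar R=R/(F)$ and let $K$ be its field of fractions. The next observation is also the starting point of \cite{She1,KV}.

\begin{Lemma}\label{lem:jacobi}
If $M$ represents $F$, then $M$ has rank $r-1$ over $K$. If $M$ is also symmetric and $v\in K^r$ spans its kernel, then $\adj M=c\,vv^\T$ with $c\in K^*$, and $v^\T A_iv\neq0$ for all $i$.
\end{Lemma}

\begin{proof}
By Jacobi's formula, $\tr(\adj(M)A_i)=G F_i\neq0$ in $K$. Hence $\adj M\neq0$, and its columns lie in the kernel of $M$. All claims follow.
\end{proof}

If the entries of $v$ are coprime elements of a factorial ring with field of fractions $K$, and $c\,vv^\T$ has entries in that ring, then $c$ lies in the ring too. We will use this twice.

Let $U=\{x\in\C^{n+1}\setminus\{0\}:F(x)=0\}$, a smooth irreducible variety. Since $\bar R$ is Cohen--Macaulay of dimension $n$, we have
\begin{equation}\label{eq:van}
H^0(U,\cO_U)=\bar R\quad\text{and}\quad H^\ell(U,\cO_U)=0\ \text{ for }1\leq\ell\leq n-2.
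\end{equation}

\begin{Prop}\label{prop:den}
Let $n\geq3$ and let $M$ be a symmetric pencil that represents $F$. Let $h$ be a form, not divisible by $F$, such that $B=hF\cdot M^{-1}$ has polynomial entries. Then $\deg h\geq d-1$.
\end{Prop}

\begin{proof}
Apply \eqref{eq:van} to the conormal sequence $0\to\cO_U\to\cO_U^{n+1}\to\Omega^1_U\to0$. It shows that every regular $1$-form on $U$ is the restriction of a polynomial $1$-form. It also shows that a polynomial $1$-form restricting to zero is a multiple of $F$ plus a multiple of $\dd F$.

On $U$ the symmetric matrix $B$ satisfies $MB=0$, and it is nonzero because $GB=h\adj M$. The local rings of $U$ are factorial, so locally $B=c\,vv^\T$ with $c$ and $v$ regular and $Mv=0$. The matrix of $1$-forms
\[c\,v\,\dd v^\T+\tfrac12\,\dd c\;vv^\T\]
does not change when $(c,v)$ is replaced by $(\lambda^{-2}c,\lambda v)$ with $\lambda\in K^*$. So it is regular on all of $U$. It is annihilated by $M$ from the left, and its symmetric part is $\frac12\dd B$. Lift its skew-symmetric part to a skew-symmetric matrix of polynomial $1$-forms and add $\frac12\dd B$. The resulting matrix $\Gamma$ satisfies
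\[\Gamma+\Gamma^\T=\dd B,\qquad M\Gamma=F\,\Theta+\Xi\,\dd F\]
on $\C^{n+1}$, where $\Theta$ is a matrix of polynomial $1$-forms and $\Xi$ is a matrix of polynomials. Passing to homogeneous components, we can assume that $\Xi$ is homogeneous of degree $\deg h$.

Differentiating $B=hFM^{-1}$ gives $M\,\dd B\,M=M\,\dd(hF)-hF\,\dd M$. Substituting $\Gamma+\Gamma^\T$ for $\dd B$ we get
\[(hM-\Xi M-M\Xi^\T)\,\dd F=F\cdot(h\,\dd M-M\,\dd h+\Theta M+M\Theta^\T).\]
So $F$ divides the entries of $hM-\Xi M-M\Xi^\T$, which have degree $\deg h+1$. If $\deg h<d-1$, then both sides vanish. The coefficient of $\dd x_0$ on the right then gives
\[hA_0=\frac{\partial h}{\partial x_0}M-\Theta_0M-M\Theta_0^\T\]
for a polynomial matrix $\Theta_0$. Hence $h\,v^\T A_0v=0$ in $K$, contradicting Lemma \ref{lem:jacobi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surf}]
For the first claim take $h=G$ in Proposition \ref{prop:den}.

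Now let $M$ be definite and let $h$ be the product of the distinct irreducible factors of $G$. We can assume that $M=x_0I-A(x')$, where $x'=(x_1,\ldots,x_n)$ and $A$ is real symmetric. Put $P=hF$. For real $x'$ the matrix $A(x')$ is diagonalizable and its eigenvalues are roots of $P(\,\cdot\,,x')$. Hence $P(A(x'),x')=0$, and this is an identity in $x'$. Therefore $P\cdot I=P(x_0I,x')-P(A(x'),x')$ is a polynomial multiple of $M$, and Proposition \ref{prop:den} applies to $h$.
\end{proof}

\section{Hypersurfaces of any dimension}\label{sec:hyp}

Here is our main result.

\begin{Thm}\label{thm:main}
Let $n\geq2$, let $F\in\C[x_0,\ldots,x_n]$ be a smooth form of degree $d\geq2$, and let $M$ be a pencil of size $r$ that represents $F$.
\begin{enumerate}
\item[(a)] We have $r\geq\lfloor n/2\rfloor(d-1)+1$.
\item[(b)] If $M$ is symmetric and $n\geq3$, then $r\geq(\lfloor n/2\rfloor+1)(d-1)+1$.
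\end{enumerate}
\end{Thm}

Together with Lemma \ref{lem:reduce} this gives:

\begin{Cor}\label{cor:main}
Let $n\geq3$ and let $C\subseteq\R^n$ be a spectrahedron with a smooth boundary form of degree $d$. Every description of $C$ has size at least $(\lfloor n/2\rfloor+1)(d-1)+1$. Every description by Hermitian matrices has size at least $\lfloor n/2\rfloor(d-1)+1$.
\end{Cor}

The theorem also bounds determinantal complexity. Indeed, if $F$ is the determinant of an $r\times r$ matrix with affine linear entries, then multiplying the constant terms by $x_0$ gives a pencil with determinant $x_0^{r-d}F$.

We discuss sharpness before the proof. All our examples are block matrices
\begin{equation}\label{eq:arrow}
M=\begin{pmatrix}a&c_1^\T&\cdots&c_t^\T\\ b_1&S_1&&\\ \vdots&&\ddots&\\ b_t&&&S_t\end{pmatrix},
\qquad
\det M=\Big(a-\sum_{j=1}^tc_j^\T S_j^{-1}b_j\Big)\prod_{j=1}^t\det S_j.
\end{equation}

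\begin{Example}\label{ex:fermat}
Part (a) is sharp for all $n$ and $d$. We use a variant of the usual construction with bidiagonal blocks, cf.\ \cite[Section 8]{She1}. Let $F=x_0^d+\ldots+x_n^d$ and $t=\lfloor n/2\rfloor$. Group the variables in pairs, with at most one left over. This gives $F=P_0+\ldots+P_t$, where each $P_j$ is a product of $d$ linear forms.

Write $P_0=a\cdot g$ with $g=l_1\cdots l_{d-1}$. For $j\geq1$ and $P_j=m_1\cdots m_d$, let $S_j$ be the bidiagonal matrix with diagonal $l_1,\ldots,l_{d-1}$ and superdiagonal $-m_2,\ldots,-m_{d-1}$. Put $c_j=(-m_1,0,\ldots,0)^\T$ and $b_j=(0,\ldots,0,m_d)^\T$. Then $-c_j^\T S_j^{-1}b_j=P_j/g$. So \eqref{eq:arrow} has size $t(d-1)+1$ and determinant $g^{t-1}F$.
\end{Example}

For $n=3$ and $n=4$, part (b) is attained by compact spectrahedra. The matrices below are of the type used to realize homogeneous cones \cite{TV}. For $d=2$ they give the usual description of the ball.

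\begin{Prop}\label{prop:sharp}
Let $2\leq n\leq5$ and $d\geq2$. There is a compact spectrahedron in $\R^n$ with nonempty interior that has a description of size $(n-1)(d-1)+1$ and whose algebraic boundary is defined by a smooth form of degree $d$.
\end{Prop}

\begin{proof}
Let $t=n-1$. Let $V$ be the vector space of real matrices \eqref{eq:arrow} with $c_j=b_j$ and $S_1=\ldots=S_t=S\in\Sym_{d-1}(\R)$. On $V$ consider the form of degree $d$
\[P=a\det S-\sum_{j=1}^tb_j^\T\adj(S)\,b_j.\]
We claim that its set of critical points in $V\otimes\C$ has codimension at least $t+2=n+1$. At a critical point we have $\det S=\partial P/\partial a=0$. There are three cases.

\textit{$S$ has corank one.} This has codimension one. The derivatives with respect to the $b_j$ give $\adj(S)b_j=0$, which are $t$ further conditions. Since $\adj S\neq0$, the derivatives with respect to $S$ allow at most one value of $a$. The codimension is at least $t+2$.

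\textit{$S$ has corank two.} This has codimension three. After a congruence $S=\diag(0,0,1,\ldots,1)$. Let $\xi,\eta\in\C^t$ be the first two rows of the matrix $(b_1,\ldots,b_t)$. The derivatives with respect to the upper left $2\times2$ block of $S$ give $\xi^\T\xi=\xi^\T\eta=\eta^\T\eta=0$. The linearly dependent solutions $(\xi,\eta)$ form a set of dimension at most $t$. Independent solutions exist only for $t=4$. They are the bases of the isotropic planes in $\C^4$, a set of dimension $1+4=5$. So there are at least $t-1$ further conditions.

\textit{$S$ has corank at least three.} This has codimension $6\geq t+2$.

This proves the claim. By Bertini's theorem, the restriction of $P$ to a general subspace $W$ of dimension $n+1$ is a smooth form. The real subspaces containing a positive definite matrix form a nonempty open subset of the real Grassmannian, so we can choose $W$ among them. Then
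\[C=\{M\in W:\ M\succeq0,\ \tr M=1\}\]
is compact, with nonempty interior in an affine space of dimension $n$.

Let $M\in\partial C$, so that $M$ is singular. If $S$ is invertible, then $P(M)=0$ by \eqref{eq:arrow}. Otherwise $P(M)=0$ because $0\leq P\leq a\det S$ on $C$. Since $P|_W$ is irreducible, it defines the algebraic boundary of $C$.
\end{proof}

Both parts of Theorem \ref{thm:main} will follow from one estimate for kernel vectors.

\begin{Prop}\label{prop:key}
Let $M$ be a symmetric pencil of size $r$ that represents $F$. Let $w\in\bar R^r$ be a nonzero homogeneous vector of degree $k$ such that $ww^\T=\varphi\cdot\adj M$ for some $\varphi\in\bar R$. Then $k\geq\lfloor n/2\rfloor(d-1)$.
\end{Prop}

For the next two lemmas we fix $M$, $w$ and $\varphi$ as in the proposition. For an $(r-1)\times r$ matrix $Z$, let $m(Z)$ be the vector whose $i$th entry is $(-1)^{i-1}$ times the minor of $Z$ omitting column $i$.

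\begin{Lemma}\label{lem:squares}
There are a smooth irreducible variety $U'$, a proper, surjective and generically finite morphism $U'\to U$, a regular function $\psi$ on $U'$, an open cover $(V_\alpha)$ of $U'$, and $(r-1)\times r$ matrices $Z_\alpha$ of regular functions on $V_\alpha$ such that
\[M=Z_\alpha^\T Z_\alpha,\qquad w=\psi\cdot m(Z_\alpha),\qquad Z_\alpha=g_{\alpha\beta}Z_\beta\]
with morphisms $g_{\alpha\beta}\colon V_\alpha\cap V_\beta\to{\rm SO}_{r-1}(\C)$.
\end{Lemma}

\begin{proof}
Let $I_j(M)$ be the ideal of $j\times j$ minors, and let $U_1$ be the blow-up of $U$ along $I_1(M)\cdots I_{r-1}(M)$. On $U_1$ these ideals are locally principal. We claim that locally on $U_1$
\[M=P^\T\diag(\lambda_1,\ldots,\lambda_{r-1},0)\,P\]
with $P$ invertible and $\lambda_1\mid\lambda_2\mid\ldots\mid\lambda_{r-1}$. Indeed, over a local ring, $M$ divided by a generator of $I_1(M)$ is a quadratic form that takes a unit value. So $M$ is congruent to $\lambda_1\diag(1,M')$. Since $I_{j+1}(M)=\lambda_1^{j+1}I_j(M')$, the claim follows by induction. Note that $\lambda_1\cdots\lambda_j$ generates $I_j(M)$.

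Cover $U_1$ by finitely many open sets with such a diagonalization. Let $L$ be a finite extension of $K$ containing a square root $\psi$ of $\varphi$ and square roots of all the $\lambda_j$ that occur. Let $U'$ be a resolution of singularities of the normalization of $U_1$ in $L$, and let the $V_\alpha$ be the preimages of the open sets. As $U'$ is normal, $\psi$ is regular, and on $V_\alpha$ we have $M=Z_\alpha^\T Z_\alpha$ with
\[Z_\alpha=\diag(\mu_{\alpha,1},\ldots,\mu_{\alpha,r-1})\,P_\alpha .\]
Here $P_\alpha$ consists of the first $r-1$ rows of $P$, and $\mu_{\alpha,j}^2=\lambda_j$. Again by normality, $\mu_{\alpha,i}/\mu_{\beta,j}$ is regular on $V_\alpha\cap V_\beta$ whenever $i\geq j$.

The surjections $P_\alpha,P_\beta\colon\cO^r\to\cO^{r-1}$ both have the kernel of $M$ as their kernel, so they differ by a regular invertible matrix. Hence $Z_\alpha=g_{\alpha\beta}Z_\beta$ for a unique matrix $g_{\alpha\beta}$ over $L$, and its entries on and below the diagonal are regular. From $Z_\alpha^\T Z_\alpha=Z_\beta^\T Z_\beta$ we see that $g_{\alpha\beta}$ is orthogonal. Thus $g_{\alpha\beta}=g_{\beta\alpha}^\T$, and the entries above the diagonal are regular as well.

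By the Cauchy--Binet formula $m(Z_\alpha)m(Z_\alpha)^\T=\adj M$, so $w=\pm\psi\, m(Z_\alpha)$. Changing the sign of $\mu_{\alpha,1}$ if necessary, we get the plus sign for every $\alpha$. Then $m(Z_\alpha)=\det(g_{\alpha\beta})\,m(Z_\beta)$ shows that $\det g_{\alpha\beta}=1$.
\end{proof}

For a regular function $\Phi$ on a smooth variety $Y$, let $\cC(Y,\Phi)$ be the complex of sheaves $\Omega^\bullet_Y$ with differential $\eta\mapsto\dd\Phi\wedge\eta$. We take
\[Y=U\times\A^r,\qquad\Phi(x,y)=\tfrac12\,y^\T M(x)\,y,\qquad\cC=\cC(Y,\Phi).\]
The relative forms $\Omega^\bullet_{Y/U}$ give a quotient complex $\cK$ of $\cC$. Its restriction to the generic fiber of $Y\to U$ is $\cK_K=(\Omega^\bullet_{K[y]/K},\dd\Phi\wedge)$. On hypercohomology we get a map
\[\rho\colon\HH^{r-1}(Y,\cC)\longrightarrow\HH^{r-1}(Y,\cK)\longrightarrow H^{r-1}(\cK_K).\]
Every relative $(r-1)$-form can be written as
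\[\omega_b=\sum_{i=1}^r(-1)^{i-1}b_i\,\dd y_1\wedge\ldots\wedge\widehat{\dd y_i}\wedge\ldots\wedge\dd y_r\]
for a vector $b$ of functions. It is a cocycle of $\cK$ if and only if $b^\T My=0$.

The vector $w$ spans the kernel of $M$ over $K$. Choose linear coordinates $y'$ over $K$ in which $w$ is the last unit vector and $\Phi=\frac12\sum_{j<r}\lambda_j{y'_j}^2$. The Koszul complex of $y'_1,\ldots,y'_{r-1}$ has cohomology only in top degree. Hence
\begin{equation}\label{eq:free}
H^{r-1}(\cK_K)\ \text{ is free over }\ K[y]/(My)=K[y'_r]\ \text{ with basis }\ [\omega_w].
\end{equation}

The class in the next lemma comes from an algebraic analogue of the Thom class of Mathai and Quillen \cite{MQ}. We use one fact from duality theory \cite{Har}. For a proper, surjective and generically finite morphism $\pi\colon Y'\to Y$ of smooth irreducible complex varieties of dimension $N$, there is a trace morphism $R\pi_*\Omega^N_{Y'}\to\Omega^N_Y$. Where $\pi$ is finite and \'etale, it is the sum over the sheets.

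\begin{Lemma}\label{lem:class}
There is a class $T\in\HH^{r-1}(Y,\cC)$ with $\rho(T)=[\omega_w]$.
\end{Lemma}

\begin{proof}
We use the data of Lemma \ref{lem:squares}. The $g_{\alpha\beta}$ glue the varieties $V_\alpha\times\A^{r-1}$ to a vector bundle $Q\to U'$. If $z_1,\ldots,z_{r-1}$ are the fiber coordinates, then $\Psi=\frac12\sum z_j^2$ is a well-defined function on $Q$. The formulas $z=Z_\alpha y$ define a morphism $Z$ from $Y'=U'\times\A^r$ to $Q$. It satisfies $\Psi\circ Z=\Phi'$, where $\Phi'$ is the pullback of $\Phi$ along $\pi\colon Y'\to Y$.

Over $V_\alpha$, the complex $\cC(Q,\Psi)$ is the tensor product of $\Omega^\bullet_{V_\alpha}$, with zero differential, and the Koszul complex of $z_1,\ldots,z_{r-1}$. So its cohomology sheaves $\mathcal H^j$ vanish for $j<r-1$, and passing to relative forms induces an isomorphism on $\mathcal H^{r-1}$. Since $\det g_{\alpha\beta}=1$, the relative forms $\dd z_1\wedge\ldots\wedge\dd z_{r-1}$ agree on overlaps. They therefore define an element
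\[T_Q\in H^0(Q,\mathcal H^{r-1})=\HH^{r-1}(Q,\cC(Q,\Psi)).\]
As a relative form, $Z^*(\dd z_1\wedge\ldots\wedge\dd z_{r-1})=\omega_{m(Z_\alpha)}$. Thus $T'=\psi\cdot Z^*T_Q$ is a class in $\HH^{r-1}(Y',\cC(Y',\Phi'))$ whose restriction to the generic fiber of $Y'\to U'$ is $[\omega_w]$.

It remains to descend to $Y$. Let $N=\dim Y$. The wedge product identifies $\cC$ with $\cC(Y,-\Phi)^\vee\otimes\Omega^N_Y[-N]$, and likewise on $Y'$. Dualizing the pullback of forms $\pi^*\cC(Y,-\Phi)\to\cC(Y',-\Phi')$ gives a map of complexes
\[\cC(Y',\Phi')\longrightarrow\pi^*\cC(Y,-\Phi)^\vee\otimes\Omega^N_{Y'}[-N].\]
The projection formula and the trace turn it into a morphism $R\pi_*\cC(Y',\Phi')\to\cC$. Over the generic point of $U$ this is the field trace of $L/K$ applied to the coefficients, where $L=\C(U')$. So we can take for $T$ the image of $T'$ divided by $[L:K]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
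Let $s=\lfloor n/2\rfloor-1$. Since $F$ is smooth, the affine sets $U_i=\{x\in U:F_i(x)\neq0\}$ cover $U$. We compute the hypercohomology of $\cC$ and $\cK$ by the \v Cech complexes of the cover $(U_i\times\A^r)$. On $\ell$-cochains the total differential is $\delta+(-1)^\ell\,\dd\Phi\wedge$, where $\delta$ is the \v Cech differential.

Let $(\sigma,\tau)\in(\C^*)^2$ act on $j$-forms by pullback along $(x,y)\mapsto(\sigma x,\tau y)$, followed by multiplication by $(\sigma\tau^2)^{r-1-j}$. As $\Phi$ has bidegree $(1,2)$, this action commutes with the differentials. Both \v Cech complexes are direct sums of their weight spaces, and $\rho$ is equivariant. The form $\omega_w$ has weight $(k,r-1)$. So, by Lemma \ref{lem:class}, there is a cocycle $T$ of this weight with $\rho(T)=[\omega_w]$.

Next we define an operator that lowers the degree in $x$. Consider
\[q_i=\frac{y^\T A_iy}{2F_i},\qquad\theta_{ij}=\frac1{F_j}\frac{\partial}{\partial x_j}-\frac1{F_i}\frac{\partial}{\partial x_i}.\]
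Since $\theta_{ij}F=0$, the vector field $\theta_{ij}$ is tangent to $U_i\cap U_j$. The contractions $\iota_{ij}$ with these vector fields satisfy
\[\iota_{ij}+\iota_{jl}=\iota_{il},\qquad\iota_{ij}(\dd\Phi\wedge\eta)+\dd\Phi\wedge\iota_{ij}\eta=(q_j-q_i)\,\eta.\]
By these two identities, the operator $q$ on the \v Cech complex of $\cC$ given by
\[(q\eta)_{i_0\ldots i_\ell}=q_{i_0}\,\eta_{i_0\ldots i_\ell}-(-1)^\ell\,\iota_{i_0i_1}\eta_{i_1\ldots i_\ell}\]
commutes with the total differential. (For $\ell=0$ the second term is omitted.) It shifts weights by $(1-d,2)$. On $0$-cochains it is multiplication by the $q_i$, so $\rho(q^sT)=q_0^s\,[\omega_w]$. By Lemma \ref{lem:jacobi}, $q_0$ does not vanish at $y=w$. Hence \eqref{eq:free} shows that $\rho(q^sT)\neq0$.

Let $\eta$ be the image of $q^sT$ in the \v Cech complex of $\cK$. It has weight $(k-s(d-1),\,r-1+2s)$. Its component of \v Cech degree $\ell$ consists of relative $(r-1-\ell)$-forms, so its coefficients have degree $2s-\ell$ in $y$. Thus only components with $\ell\leq2s\leq n-2$ occur. The terms of $\cK$ are free over $\cO_U$, and the highest component of $\eta$ is $\delta$-closed. By \eqref{eq:van} we can therefore remove the components with $\ell\geq1$, from the highest one down, by subtracting coboundaries of the same weight. What remains is a global form $\omega_b$ with $b\in\bar R[y]^r$ homogeneous of degree $k-s(d-1)$ in $x$, such that
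\[b^\T My=0\ \text{ in }\bar R[y],\qquad[\omega_b]\neq0\ \text{ in }H^{r-1}(\cK_K).\]

Suppose that $k-s(d-1)<d-1$. Lift $b$ to a vector over $R[y]$ of the same degree in $x$. Then $b^\T My$ has degree less than $d$ in $x$ and is divisible by $F$, so it is zero in $R[y]$. The localization $D=R_{(F)}$ is a discrete valuation ring with residue field $K$, and $\det M$ is a uniformizer. So over $D$ the matrix $M$ is congruent to $\diag(\lambda_1,\ldots,\lambda_{r-1},\lambda_rF)$ with units $\lambda_j$. In the corresponding coordinates, the coefficients of the relative form $\dd\Phi$ are a regular sequence of length $r$ in $D[y]$. Hence $(\Omega^\bullet_{D[y]/D},\dd\Phi\wedge)$ is exact in degree $r-1$. So $\omega_b$ is a coboundary over $D$, and therefore over $K$. This contradiction shows that $k\geq(s+1)(d-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Lemma \ref{lem:jacobi} we can permute rows and columns so that
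$M=\left(\begin{smallmatrix}a&c^\T\\ b&S\end{smallmatrix}\right)$,
where $S$ has size $r-1$ and $\Delta=\det S$ is not divisible by $F$. Put
\[\widetilde M=\begin{pmatrix}2a&c^\T&b^\T\\ c&0&S^\T\\ b&S&0\end{pmatrix},\qquad
w=\begin{pmatrix}\Delta\\ -\adj(S)\,b\\ -\adj(S^\T)\,c\end{pmatrix}.\]
A Schur complement gives $\det\widetilde M=\pm2\Delta\det M$, so the symmetric pencil $\widetilde M$ represents $F$. Over $\bar R$ we have $\widetilde Mw=0$, and the upper left entry of $\adj\widetilde M$ is $\pm\Delta^2$. Hence $ww^\T=\pm\adj\widetilde M$ by Lemma \ref{lem:jacobi}. As $w$ has degree $r-1$, Proposition \ref{prop:key} gives the claim.

(b) For $n=3$ this is Theorem \ref{thm:surf}. For $n\geq4$, the homogeneous coordinate ring $\bar R$ of a smooth hypersurface is factorial by Grothendieck's theorem \cite[Exp.~XI, Cor.~3.14]{SGA}. Let $v\in\bar R^r$ be a homogeneous kernel vector of $M$ with coprime entries. Then $\adj M=c\,vv^\T$ with $c\in\bar R$ homogeneous.

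We have $\deg v\geq d-1$. Otherwise a homogeneous lift of $v$ would satisfy $Mv=0$ in $R^r$, which is impossible as $\det M\neq0$. The vector $w=c\,v$ satisfies $ww^\T=c\cdot\adj M$, so Proposition \ref{prop:key} applies to it. Since $\adj M=wv^\T$ has degree $r-1$, we obtain
\[r-1=\deg w+\deg v\geq\lfloor n/2\rfloor(d-1)+(d-1).\qedhere\]
\end{proof}

\section{Cubic polynomials}\label{sec:cub}

For cubic surfaces, the lower bound five from \cite{Kum} is attained in every case. Recall that a real form $F$ is \textit{hyperbolic} with respect to $e$ if $F(e)\neq0$ and the polynomial $F(p+te)$ has only real roots for all real $p$. The connected component of $\{F\neq0\}$ containing $e$ is then an open convex cone \cite{Gar}. We call its closure the \textit{hyperbolicity cone}.

\begin{Thm}\label{thm:cubic}
Let $F$ be a smooth hyperbolic cubic form in four variables. Its hyperbolicity cone is $\{p\in\R^4:M(p)\succeq0\}$ for a real symmetric pencil $M$ of size five.
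\end{Thm}

\begin{Cor}\label{cor:cubic}
Let $C\subseteq\R^3$ be a spectrahedron or a compact convex set. Assume that $C$ has nonempty interior and that its algebraic boundary is defined by a smooth cubic form $F$. Then the smallest size of a description of $C$ is exactly five.
\end{Cor}

In particular, the set in \cite[Ex.~3.3]{Kum} has a description of size five.

\begin{proof}
We can take $F$ to be real. Let $p$ be an interior point of $C$ with $F(1,p)\neq0$. Then $F$ is hyperbolic with respect to $(1,p)$. For a spectrahedron this holds because $F$ divides the determinant of a pencil that is positive definite on the interior of $C$. For compact $C$ it holds because each line through $p$ meets $\partial C$ twice, so that the third intersection with the cubic is real too. Let $C'$ be the slice $x_0=1$ of the hyperbolicity cone. As $F$ vanishes on $\partial C$, we have $C'\subseteq C$.

If $C$ is a spectrahedron, then $F$ has no zero in its interior, so $C'=C$. If $C$ is compact, then the topological spheres $\partial C'$ and $\partial C$ are connected components of the smooth real surface. If they were disjoint, a line through $p$ would meet the cubic four times. So again $C'=C$. Now apply Theorem \ref{thm:cubic} and Corollary \ref{cor:surf}.
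\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Let $\Lambda$ be the hyperbolicity cone. We can assume that $F>0$ on its interior. The cone $\Lambda$ contains no line. Otherwise $\partial\Lambda$, and hence its Zariski closure $F=0$, would be invariant under translation along that line, and the surface would be singular.

Near a point $p\in\partial\Lambda\setminus\{0\}$ the set $\{F>0\}$ is connected, since $\dd F(p)\neq0$. So near $p$ it coincides with the interior of $\Lambda$. In particular, $\partial\Lambda\setminus\{0\}$ is open and closed in the set of nonzero real zeros of $F$.

Since $27$ is odd, one of the lines on the surface is real. Let $E\subseteq\R^4$ be the corresponding plane. If the connected set $E\setminus\{0\}$ met $\Lambda$, it would lie in $\partial\Lambda$, and $\Lambda$ would contain a line. Hence $E\cap\Lambda=\{0\}$. So the image of $\Lambda$ in $\R^4/E$ is a closed convex cone with nonempty interior that contains no line. Choose coordinates $x,y,z,w$ such that $E=\{x=y=0\}$ and this image is the quadrant $x,y\geq0$. As $F$ vanishes on $E$, we can write
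\[F=xy\cdot a-y\cdot q_1(y,z,w)-x\cdot q_2(x,z,w)\]
with a linear form $a$ and quadratic forms $q_1,q_2$.

There is a point $p\in\partial\Lambda$ with $x=0$ and $y=1$. The hyperplane $x=0$ misses the interior of $\Lambda$, so $F\leq0$ on it near $p$. Thus $q_1$ has a local minimum with value zero at $p$. Hence $q_1$ is positive semidefinite of rank at most two, and $q_1=b_1^2+b_2^2$ with real linear forms $b_1,b_2$. In the same way $q_2=b_3^2+b_4^2$. Put
\[M=\begin{pmatrix}a&b_1&b_2&b_3&b_4\\ b_1&x&0&0&0\\ b_2&0&x&0&0\\ b_3&0&0&y&0\\ b_4&0&0&0&y\end{pmatrix}.\]
The Schur complement of the lower right $4\times4$ block is $F/(xy)$. So $M\succ0$ exactly where $x$, $y$ and $F$ are positive. This set is convex, contains the interior of $\Lambda$ and contains no zero of $F$. It therefore equals the interior of $\Lambda$, and taking closures finishes the proof.
\end{proof}

For $n\leq4$, the bound $r\geq(n-1)(d-1)+1$ holds for all symmetric pencils representing a smooth form, definite or not. Cubics show that this statement fails in every higher dimension.

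\begin{Example}\label{ex:indef}
Let $n=2t$ and
\[F=x_0^3+\sum_{j=1}^tz_jw_j(z_j+w_j).\]
In \eqref{eq:arrow} take $a=x_0$ and
\[S_j=\begin{pmatrix}z_j&0&x_0\\0&w_j&x_0\\x_0&x_0&0\end{pmatrix},\qquad b_j=c_j=\begin{pmatrix}0\\0\\z_j+w_j\end{pmatrix}.\]
Then $\det S_j=-x_0^2(z_j+w_j)$ and $-b_j^\T S_j^{-1}b_j=z_jw_j(z_j+w_j)/x_0^2$. So $\det M$ is $F$ times a product of linear forms. For $n=2t+1$, add the term $x_0x_1^2$ to $F$, and add to $M$ the block $S=(-x_0)$ with $b=c=x_1$.

In both cases $F$ is smooth and is represented by a real symmetric pencil of size $\lfloor3n/2\rfloor+1$. For $n\geq5$ this is less than $2n-1$.
\end{Example}

The pencils in Example \ref{ex:indef} have zeros on the diagonal, so they are not definite. This leaves room for the following statement, which we have not proved.

\begin{Conjecture}
If a spectrahedron in $\R^n$ has a smooth boundary form of degree $d$, then each of its descriptions has size at least $(n-1)(d-1)+1$.
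\end{Conjecture}

The first open dimension is $n=5$. There Corollary \ref{cor:main} and Proposition \ref{prop:sharp} place the smallest possible size between $3d-2$ and $4d-3$.

\end{document}
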